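# Existence for perturbed gradient systems without a chain rule and without a dissipation potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence of strong solutions of $0\in A_{t,u}(u')+\partial E_t(u)$ in a reflexive Banach space. The energy is nonsmooth and nonconvex, and no chain rule is assumed. The operator $A_{t,u}$ is maximal monotone but need not be a subdifferential. It is measurable in $t$, and continuous in $u$ only along sequences of bounded energy and slope. This extends the existence theorem of Bacho, Emmrich and Mielke for perturbed gradient systems. For coercive operators defined near the origin, it also settles an existence question left open by Roche, Rossi and Stefanelli. Two examples show that the energy inequality we obtain can be strict, and that existence fails for upper semicontinuous convex-valued perturbations.

## 1. Introduction

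### Known results

Bacho, Emmrich and Mielke [BEM, Theorem 2.5] solve

$$B(t,u)\in\partial\Psi_u(u')+\partial E_t(u),\qquad u(0)=u_0, \tag{1.1}$$

with an energy–dissipation balance, under the following assumptions.

* The energy satisfies (E1)–(E3) below and a *chain rule*. The chain rule requires $t\mapsto E_t(u(t))$ to be absolutely continuous along curves of finite dissipation.
* The potentials $\Psi_u$ are finite, convex and radially differentiable. On energy sublevels they are Mosco continuous in $u$, and $\Psi_u,\Psi_u^*$ are uniformly superlinear.
* The perturbation $B$ is jointly continuous on energy sublevels and is controlled by the energy.

The strongest related results that I know are the following.

* **Nonconvex energies.** The unperturbed theory is due to Mielke, Rossi and Savaré [MRS]. Mielke and Rossi [MR] removed radial differentiability from the underlying De Giorgi lemma. Ruf [Ru] treats degenerate potentials and nonreflexive spaces. Pinzi, Riva and Savaré [PRS] allow time- and state-dependent potentials that may take the value $+\infty$. These works need a dissipation potential, and their existence theorems for the equation use a chain rule.
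* **Stronger perturbations.** For convex energies, Ôtani [Ot] (Hilbert spaces) and Akagi [Ak] (potentials of power growth) allow $B$ to be controlled by $\partial E$.
* **Dissipation without a potential.** Colli and Visintin [CoV] and Colli [Co] treat maximal monotone operators in place of $\partial\Psi$, for convex energies. For general nonconvex energies, Roche, Rossi and Stefanelli [RRS] prove stability. They note in their introduction that existence of absolutely continuous solutions "is presently not known".
* **Weak chain rules.** For ordinary gradient flows in Hilbert spaces, Rossi and Savaré [RS] obtain solutions without absolute continuity of the energy.

### What is new

We study

$$0\in A_{t,u(t)}(u'(t))+\partial E_t(u(t)),\qquad u(0)=u_0. \tag{1.2}$$

Equation (1.1) is the case $A_{t,u}=\partial\Psi_u-B(t,u)$. Theorem 1 makes the following improvements simultaneously.

1. **No chain rule is assumed.** It is needed only to turn the energy inequality into an equality.
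2. **No dissipation potential is needed**, although the energy is a general nonconvex one. Nonsymmetric and gyroscopic velocity terms are allowed.
3. The whole operator, and not just the perturbation, need only be defined where $\partial E_t(u)\neq\emptyset$. It need only be measurable in $t$ and continuous along sequences of bounded energy and slope. Thus it may depend on $\nabla u$.
4. Uniform growth conditions on $\Psi$, $\Psi^*$ and $B$ are replaced by the formal energy estimate. This estimate is required only where the inclusion holds pointwise.

I do not treat nonreflexive spaces or the generalized, nonconvex-valued subdifferentials of [MRS]. Set-valued perturbations, which [Ot] and [Ak] allow under additional structure, cannot be included in general (Example 10).

### Method

Without a potential, the minimizing movement scheme is not available. Instead we solve a monotone problem for the velocity at each point, prove that the energy can be decreased at the predicted rate in that direction, and build polygons with adaptive steps.

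Several ingredients are borrowed. The polygons and the Scorza-Dragoni argument follow measurable viability theory [FPR]. Lemma 5 uses De Giorgi's differentiation of the Moreau–Yosida envelope [AGS, Chapter 3]. The limit passage combines Cesari's lower closure idea [Ce], Fitzpatrick's function [Fi] as used in [RRS], and an almost-everywhere chain rule in the spirit of [RS].

## 2. Results

Let $V$ be a separable reflexive real Banach space. Fix $T\in(0,\infty)$ and a set $\mathcal T\subset(0,T)$ of full measure. The Lebesgue and Borel $\sigma$-algebras are denoted by $\mathcal L$ and $\mathcal B$.

If $E_t(u)<\infty$, the Fréchet subdifferential $\partial E_t(u)$ consists of all $\xi\in V^*$ such that

$$E_t(y)\ge E_t(u)+\langle\xi,y-u\rangle-o(\|y-u\|)\quad\text{as }y\to u.$$

This set is closed and convex.

### The energy

**(E1)** The functionals $E_t:V\to[1,\infty]$, $t\in[0,T]$, are lower semicontinuous and have a common domain $D\ne\emptyset$. The sets $S_M=\{E_0\le M\}$ are compact.

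**(E2)** For $u\in D$, the map $t\mapsto E_t(u)$ is continuous on $[0,T]$ and differentiable on $(0,T)$. Its derivative $P_t(u)$ satisfies $|P_t(u)|\le C_0E_t(u)$.

**(E3)** Let $t\in\mathcal T$, $u_k\to u$, $\sup_kE_t(u_k)<\infty$, $\xi_k\in\partial E_t(u_k)$ and $\xi_k\rightharpoonup\xi$. Then

$$\xi\in\partial E_t(u),\qquad E_t(u_k)\to E_t(u),\qquad \limsup_k P_t(u_k)\le P_t(u).$$

After adding $1$ to the energy, these follow from (2.Ea)–(2.Ec) and (2.Ee) of [BEM]. The chain rule (2.Ed) is omitted.

We say that $u_k\to u$ *with bounded slope at time $t$* if $u_k\to u$ and there are $\xi_k\in\partial E_t(u_k)$ with $\sup_k(E_t(u_k)+\|\xi_k\|)<\infty$. For $t\in\mathcal T$, (E3) then gives $\partial E_t(u)\neq\emptyset$ and $E_t(u_k)\to E_t(u)$.

### The operator

For each $t\in\mathcal T$ and $u\in D$ with $\partial E_t(u)\ne\emptyset$, let $A_{t,u}:V\rightrightarrows V^*$ be given. A **state** is a quadruple $(t,u,v,\xi)$ with

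$$t\in\mathcal T,\qquad \xi\in\partial E_t(u),\qquad -\xi\in A_{t,u}(v).$$

**(A1)** Each $A_{t,u}$ is maximal monotone, and $0\in\operatorname{int}\operatorname{dom}A_{t,u}$. It is coercive: $\langle\eta,v\rangle/\|v\|\to\infty$ as $\|v\|\to\infty$ with $\eta\in A_{t,u}(v)$. No uniformity in $(t,u)$ is required.

**(A2)** The set of states is $\mathcal L\otimes\mathcal B(V\times V\times V^*)$-measurable.

**(A3)** Let $u_k\to u$ with bounded slope at time $t\in\mathcal T$, and let $\eta\in A_{t,u}(w)$. Then there are $\eta_k\in A_{t,u_k}(w_k)$ with $w_k\to w$ and $\eta_k\to\eta$ in norm.

**(A4)** For each $R$ there are an integrable $a_R:(0,T)\to[0,\infty)$ and nondecreasing $\theta_R,\gamma_R:[0,\infty)\to[0,\infty)$ such that

$$\langle\xi,v\rangle+\theta_R(\|v\|)+\gamma_R(\|\xi\|)\le a_R(t)$$

for all states with $E_t(u)\le R$. Here $\theta_R(0)=0$, and $\theta_R(\rho)/\rho\to\infty$ and $\gamma_R(\rho)\to\infty$ as $\rho\to\infty$.

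For global existence we also use:

**(A5)** There is $0\le b\in L^1(0,T)$ with $\langle\xi,v\rangle\le b(t)E_t(u)$ for all states.

The graph of $\partial E$ is Borel (Section 3). Hence (A2) holds whenever the graph of $A$ is jointly measurable.

### Statements

An **energy solution** on $[0,\tau]$ is a curve $u\in W^{1,1}(0,\tau;V)$ together with a measurable $\xi:(0,\tau)\to V^*$ such that:

* $u(0)=u_0$ and $\sup_tE_t(u(t))<\infty$;
* $(t,u(t),u'(t),\xi(t))$ is a state for a.e. $t$, so that (1.2) holds a.e.;
* $\langle\xi,u'\rangle\in L^1(0,\tau)$, and for $s=0$ and a.e. $s\in(0,\tau)$,

$$E_t(u(t))\le E_s(u(s))+\int_s^t\big(\langle\xi,u'\rangle+P_r(u)\big)\,dr\qquad\text{for all }t\in[s,\tau]. \tag{2.1}$$

**Theorem 1.** *Assume (E1)–(E3) and (A1)–(A4), and let $u_0\in D$.*

*(a) Either there is an energy solution on $[0,T]$, or there are $T^*\in(0,T]$ and a pair $(u,\xi)$ that is an energy solution on $[0,\tau]$ for every $\tau<T^*$ and satisfies $\limsup_{t\uparrow T^*}E_t(u(t))=\infty$.*

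*(b) If (A5) holds, there is an energy solution on $[0,T]$.*

*(c) An energy solution satisfies (2.1) with equality for all $s\le t$ if and only if $t\mapsto E_t(u(t))$ is absolutely continuous.*

The first corollary concerns the question in [RRS].

**Corollary 2.** *Assume (E1)–(E3). Let $A:V\rightrightarrows V^*$ be any coercive maximal monotone operator with $0\in\operatorname{int}\operatorname{dom}A$. Then $0\in A(u')+\partial E_t(u)$ has an energy solution on $[0,T]$ for every $u_0\in D$.*

The second corollary concerns (1.1).

**Corollary 3.** *Assume (E1)–(E3) and the following.*

*(i) For $u\in D$, $\Psi_u:V\to[0,\infty]$ is convex and lower semicontinuous, with $\Psi_u(0)=0$. On each $S_M$, the family $\Psi_u$ is Mosco continuous in $u$, uniformly superlinear, and uniformly bounded on some ball around $0$.*

*(ii) $B$ is $\mathcal L\otimes\mathcal B(V)$-measurable, and $B(t,u_k)\to B(t,u)$ in $V^*$ whenever $u_k\to u$ with bounded slope at time $t\in\mathcal T$.*

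*(iii) There are $c\in(0,1)$ and $0\le b\in L^1(0,T)$ with $c\,\Psi_u^*(B(t,u)/c)\le b(t)E_t(u)$ whenever $t\in\mathcal T$ and $\partial E_t(u)\neq\emptyset$.*

*Then for every $u_0\in D$, (1.1) has an energy solution on $[0,T]$. Moreover $\xi\in L^1(0,T;V^*)$, and (2.1) reads*

$$E_t(u(t))+\int_s^t\big(\Psi_u(u')+\Psi_u^*(B-\xi)\big)dr\le E_s(u(s))+\int_s^t\big(P_r(u)+\langle B,u'\rangle\big)dr, \tag{2.2}$$

*with all terms integrable.*

The assumptions of [BEM] imply (i)–(iii). In particular, uniform superlinearity of $\Psi_u^*$ bounds $\Psi_u$ on the unit ball. If their chain rule is added, Theorem 1(c) makes (2.2) an equality, and we recover their full theorem. (As printed, (2.Ed) asks for integrability of $\Psi_u^*(\xi)$. The proof in [BEM] applies it with $\Psi_u^*(B-\xi)$, and we read it in the same way.)

## 3. Four lemmas

We use the following standard facts.

* **(F1)** $V$ has an equivalent norm whose square is Fréchet differentiable [DGZ]. The hypotheses are invariant under renorming, so we use such a norm. The derivative $J$ of $\frac12\|\cdot\|^2$ satisfies $\|Jx\|=\|x\|$.
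* **(F2)** A monotone operator is locally bounded at interior points of its domain. The sum of two maximal monotone operators on $V$ is maximal monotone if the interior of one domain meets the other domain. A coercive maximal monotone operator on $V$ is surjective [Ba, Chapter 2].
* **(F3)** If $X$ is Polish and $\Gamma\in\mathcal L\otimes\mathcal B(X)$, the projection of $\Gamma$ to the time axis is Lebesgue measurable, and $\Gamma$ has a measurable selection over it [CaV, Chapter III].
* **(F4)** Bounded uniformly integrable sequences in $L^1(0,\tau;V)$ have weakly convergent subsequences [DU, Chapter IV].

Put $\kappa=\exp(C_0T)$. By (E2), $E_t\le\exp(C_0|t-s|)E_s$. Thus $E$ is jointly lower semicontinuous, and $\{E_t\le R\}\subset S_{\kappa R}$. The function $P$ is Borel, being a limit of difference quotients.

The graph of $\partial E$ is also Borel. Indeed, let $F_{Mjl}$ be the set of $(t,u,\xi)\in[0,T]\times S_M\times V^*$ such that

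$$E_t(y)\ge E_t(u)+\langle\xi,y-u\rangle-\|y-u\|/j\quad\text{whenever }\|y-u\|<1/l.$$

Each $F_{Mjl}$ is closed, and the graph is $\bigcup_M\bigcap_j\bigcup_lF_{Mjl}$.

Up to signs, the Fitzpatrick function of $A_{t,u}$ is

$$G_{t,u}(v,\xi)=\inf\{\langle\xi,w\rangle+\langle\eta,w-v\rangle:\ w\in V,\ \eta\in A_{t,u}(w)\}\in[-\infty,\infty).$$

It is jointly concave and weakly upper semicontinuous. We have $G_{t,u}(v,\xi)-\langle\xi,v\rangle=\inf\langle-\xi-\eta,v-w\rangle$. Maximal monotonicity therefore gives

$$G_{t,u}(v,\xi)\ge\langle\xi,v\rangle\iff-\xi\in A_{t,u}(v). \tag{3.1}$$

By (F2), $A_{t,u}$ has nonempty, uniformly bounded values on some ball $\|w\|\le r$. Restricting the infimum to this ball gives

$$G_{t,u}(v,\xi)\le C(1+\|v\|)-r\|\xi\|, \tag{3.2}$$

where $r,C>0$ depend on $(t,u)$.

The first lemma extends (E3) and (A3) to varying times.

**Lemma 4.** *Let $a:(0,T)\to\mathbb R$ be measurable. There are compact sets $I_1\subset I_2\subset\dots\subset\mathcal T$, with union of full measure, such that each $a|_{I_m}$ is continuous and the following holds.*

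*Suppose that $t_k\to t$ within one $I_m$, $u_k\to u$, $\sup_kE_{t_k}(u_k)<\infty$, $\xi_k\in\partial E_{t_k}(u_k)$ and $\xi_k\rightharpoonup\xi$. Then:*

*(a) $\xi\in\partial E_t(u)$, $E_{t_k}(u_k)\to E_t(u)$, and $\limsup_kP_{t_k}(u_k)\le P_t(u)$.*

*(b) If the $(t_k,u_k,v_k,\xi_k)$ are states and $v_k\rightharpoonup v$, then $\limsup_k\langle\xi_k,v_k\rangle\le G_{t,u}(v,\xi)$.*

*Proof.* For $M\in\mathbb N$, give the closed balls $\mathbb B_M\subset V$ and $\mathbb B_M^*\subset V^*$ of radius $M$ their weak topologies. They are compact and metrizable, and their weak and norm Borel sets agree. Consider the sets

$$\Gamma_M=\{(t;u,\xi,E_t(u),P_t(u)):\xi\in\partial E_t(u)\}\cap\big(\mathcal T\times S_M\times\mathbb B_M^*\times[-M,M]^2\big),$$

$$\Gamma_M'=\{(t;u,v,\xi,\langle\xi,v\rangle):(t,u,v,\xi)\text{ is a state}\}\cap\big(\mathcal T\times S_M\times\mathbb B_M\times\mathbb B_M^*\times[-M,M]\big).$$

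Each is a measurable subset $\Gamma$ of $\mathcal T\times X$ for a compact metric space $X$. Write $\Gamma(t)$ for its section at $t$. For $O$ in a countable base of $X$, the set $N_{\Gamma,O}=\{t:\Gamma(t)\cap O\ne\emptyset\}$ is measurable by (F3).

Apply Lusin's theorem to $a$ and to the countably many indicator functions of the sets $N_{\Gamma,O}$. Taking finite unions, we get increasing compact sets $I_m\subset\mathcal T$, with union of full measure, on each of which all these functions are continuous.

Suppose $(t_k,x_k)\in\Gamma$, $x_k\to x$, and $t_k\to t$ within $I_m$. If a basic set $O$ contains $x$, then $t_k\in N_{\Gamma,O}$ for large $k$, and so $t\in N_{\Gamma,O}$. Hence

$$x\text{ is the limit of a sequence in }\Gamma(t). \tag{3.3}$$

For (a), take any subsequence along which the bounded sequences $E_{t_k}(u_k)$ and $P_{t_k}(u_k)$ converge. Apply (3.3) to $\Gamma_M$ with $M$ large, and then (E3).

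For (b), take a subsequence realizing the upper limit. By (3.3) for $\Gamma'_M$, we may replace the states by states at the fixed time $t$, without changing the limits of $u_k$, $v_k$, $\xi_k$ and $\langle\xi_k,v_k\rangle$. Given $\eta\in A_{t,u}(w)$, choose $(w_k,\eta_k)$ as in (A3). Monotonicity gives

$$\langle\xi_k,v_k\rangle\le\langle\xi_k,w_k\rangle+\langle\eta_k,w_k-v_k\rangle\longrightarrow\langle\xi,w\rangle+\langle\eta,w-v\rangle.$$

Now take the infimum over $(w,\eta)$. ∎

**Lemma 5 (tangency).** *Let $t\in I_m$ be a density point of $I_m$. Let $u\in D$, $v\in V$, $n>0$, and let $c\in\mathbb R$ satisfy*

$$c>P_t(u)+\sup_{\xi\in\partial E_t(u)}\langle\xi,v\rangle,\qquad\text{where }\sup\emptyset=-\infty.$$

*Then for every sufficiently small $h>0$ there is $y\in D$ with*

$$E_{t+h}(y)+n\|y-u-hv\|\le E_t(u)+ch.$$

*Proof.* Choose $c'<c$ that still satisfies the hypothesis, and $\lambda>0$ with $c'+n^2/(2\lambda)<c$. For $0<h<T-t$ put

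$$\Phi(h,y)=E_{t+h}(y)+\frac{\lambda}{2h}\|y-u-hv\|^2,\qquad\phi(h)=\min_y\Phi(h,y).$$

A minimizer $y_h$ exists by (E1). Comparison with $y=u$ gives $\phi(h)\le E_{t+h}(u)+\lambda h\|v\|^2/2$. Hence all $y_h$ lie in one set $S_M$, and

$$y_h\to u\ \text{ as }h\downarrow0,\qquad\limsup_{h\downarrow0}\phi(h)\le E_t(u).$$

Minimality and (F1) give

$$\xi_h:=-\frac\lambda hJ(y_h-u-hv)\in\partial E_{t+h}(y_h).$$

The functions $\Phi(\cdot,y)$ are locally Lipschitz on $(0,T-t)$, uniformly in $y\in S_M$. So $\phi$ is locally Lipschitz. The function $\Phi(\cdot,y_h)-\phi$ is nonnegative and vanishes at $h$. Therefore, at every point of differentiability of $\phi$,

$$\phi'(h)=g(h):=P_{t+h}(y_h)+\langle\xi_h,v\rangle-\frac1{2\lambda}\|\xi_h\|^2.$$

The function $g$ is bounded above.

We claim that $g(h)\le c'$ for all small $h$ with $t+h\in I_m$. Otherwise there are $h_k\downarrow0$ with $t+h_k\in I_m$ and $g(h_k)>c'$. Then $(\xi_{h_k})$ is bounded, so a subsequence converges weakly to some $\xi$. Lemma 4(a) gives $\xi\in\partial E_t(u)$ and $c'\le P_t(u)+\langle\xi,v\rangle$. This contradicts the choice of $c'$.

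Integrate $\phi'$ over $(\delta,h)$ and let $\delta\downarrow0$. Since $t$ is a density point of $I_m$,

$$\phi(h)\le E_t(u)+c'h+C\,|(t,t+h)\setminus I_m|=E_t(u)+c'h+o(h).$$

Since $n\rho\le\frac{\lambda}{2h}\rho^2+\frac{n^2h}{2\lambda}$ for all $\rho\ge0$, the point $y=y_h$ works for small $h$. ∎

**Lemma 6 (choice of velocity).** *If $t\in\mathcal T$ and $K=\partial E_t(u)\ne\emptyset$, there is a state $(t,u,v,\xi)$ with $\langle\xi,v\rangle=\sup_{\zeta\in K}\langle\zeta,v\rangle$.*

*Proof.* The support function $\sigma(v)=\sup_{\zeta\in K}\langle\zeta,v\rangle$ is proper, convex and lower semicontinuous. Since $K$ is closed and convex,

$$\partial\sigma(v)=\{\xi\in K:\langle\xi,v\rangle=\sigma(v)\}.$$

In particular $0\in\operatorname{dom}\partial\sigma$. By (A1) and (F2), $A_{t,u}+\partial\sigma$ is maximal monotone. It is coercive, because $\sigma(v)\ge-\|\zeta_0\|\|v\|$ for any fixed $\zeta_0\in K$. Hence its range contains $0$. ∎

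**Lemma 7 (almost-everywhere chain rule).** *Let $u\in W^{1,1}(0,\tau;V)$ take values in $D$. Let $e:[0,\tau]\to\mathbb R$ be differentiable a.e., with $e(t)=E_t(u(t))$ a.e. Then, for a.e. $t$,*

$$e'(t)=\langle\xi,u'(t)\rangle+P_t(u(t))\qquad\text{for all }\xi\in\partial E_t(u(t)).$$

*Proof.* Put $p(s)=P_s(u(s))$ and

$$\omega_k(s)=\sup\Big\{\Big|\frac{E_r(u(s))-E_s(u(s))}{r-s}-p(s)\Big|:\ r\in[0,T],\ 0<|r-s|<\tfrac1k\Big\}.$$

The supremum can be restricted to rational $r$, so $\omega_k$ is measurable. By (E2), $\omega_k\to0$ pointwise on $(0,\tau)$.

By the theorems of Egorov and Lusin, there is a compact $Y\subset(0,\tau)$, with complement of arbitrarily small measure, on which $\omega_k\to0$ uniformly and $p$ is continuous. We may also assume that, at every $s\in Y$, both $e$ and $u$ are differentiable and $e(s)=E_s(u(s))$.

Let $t\in Y$ be a density point of $Y$ and let $\xi\in\partial E_t(u(t))$. As $s\to t$ in $Y$,

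$$\begin{aligned}e(s)-e(t)&=\big[E_s(u(s))-E_t(u(s))\big]+\big[E_t(u(s))-E_t(u(t))\big]\\&\ge(s-t)\,p(t)+(s-t)\langle\xi,u'(t)\rangle-o(|s-t|).\end{aligned}$$

The set $Y$ accumulates at $t$ from both sides. Dividing by $s-t$ gives the assertion. ∎

## 4. Proof of Theorem 1

Fix $R>E_0(u_0)$, and write $a,\theta,\gamma$ for $a_R,\theta_R,\gamma_R$. Put

$$\ell=\ell^R:=a+C_0\kappa R+2.$$

Steps 1–5 construct an energy solution on $[0,\tau]$ for any $\tau\in(0,T]$ with

$$E_0(u_0)+\int_0^\tau\ell\le R. \tag{4.1}$$

Take the sets $I_m$ from Lemma 4 for the function $a$. Call $t$ *regular* if it is a Lebesgue point of $a$ and a density point of some $I_m$. Almost every $t$ is regular. Choose open sets $O_n\subset\mathbb R$ that contain all nonregular points of $[0,T]$ and satisfy $|O_n|<2^{-n}$.

### Step 1. Polygons

Fix $n\in\mathbb N$. Given $t<\tau$ and $x$ with $E_t(x)\le R$, we choose $0<h\le\min\{1/n,\tau-t\}$, $y\in D$, $v\in V$ and $d\in\mathbb R$ such that

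$$E_{t+h}(y)+n\|y-x-hv\|\le E_t(x)+hd,\qquad d+\theta(\|v\|)\le\frac1h\int_t^{t+h}\ell. \tag{4.2}$$

There are three types of step.

* **Type I: $t$ is not regular.** Take $v=0$, $y=x$ and $d=C_0\kappa R$. Choose $h$ so small that $[t,t+h]\subset O_n$. Then (4.2) follows from (E2).
* **Type II: $t$ is regular and $\partial E_t(x)=\emptyset$.** Take $v=0$ and $d=-n$, and use Lemma 5.
* **Type III: $t$ is regular and $\partial E_t(x)\ne\emptyset$.** Take the state $(t,x,v,\xi)$ from Lemma 6 and put
$$d=\langle\xi,v\rangle+P_t(x)+1/n.$$
Lemma 5 gives the first inequality in (4.2) for all small $h$. By (A4), $d+\theta(\|v\|)\le a(t)+C_0R+1$. Since $t$ is a Lebesgue point of $a$, the second inequality also holds for all small $h$. We further require that $[t,t+h]$ miss the finitely many sets $I_m$ that do not contain $t$.

The last requirement has the following consequence:

$$\text{if a step of type III meets }I_m,\text{ then its left endpoint lies in }I_m. \tag{4.3}$$

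Starting from $(t_0,x_0)=(0,u_0)$, we define nodes $(t_\alpha,x_\alpha)$ by transfinite recursion, stopping when $t_\alpha=\tau$. The successor of $(t,x)$ is $(t+h,y)$. On each step $[t_\beta,t_{\beta+1})$, let $v_n$ and $d_n$ be the chosen constants $v$ and $d$, and let $\ell_n$ be the mean of $\ell$. Thus

$$\ell_n-d_n\ge\theta(\|v_n\|)\ge0. \tag{4.4}$$

We show inductively that $v_n$ and $d_n$ are integrable on $(0,t_\alpha)$ and that, for $\beta\le\alpha$,

$$E_{t_\alpha}(x_\alpha)+n\Big\|x_\alpha-x_\beta-\int_{t_\beta}^{t_\alpha}v_n\Big\|\le E_{t_\beta}(x_\beta)+\int_{t_\beta}^{t_\alpha}d_n. \tag{4.5}$$

By (4.1), the case $\beta=0$ implies

$$E_{t_\alpha}(x_\alpha)+n\Big\|x_\alpha-u_0-\int_0^{t_\alpha}v_n\Big\|+\int_0^{t_\alpha}(\ell_n-d_n)\le R. \tag{4.6}$$

In particular $E_{t_\alpha}(x_\alpha)\le R$, so the next step is possible. Inequality (4.5) passes to the successor by (4.2) and the triangle inequality.

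At a limit ordinal $\alpha$, put $t_\alpha=\sup_{\beta<\alpha}t_\beta$. By (4.4), (4.6) and monotone convergence, $\ell_n-d_n$ and $\theta(\|v_n\|)$ are integrable on $(0,t_\alpha)$. Hence so are $d_n$ and $v_n$. The earlier nodes lie in the compact set $S_{\kappa R}$. Choose $\beta_k$ such that $t_{\beta_k}\uparrow t_\alpha$ and $x_{\beta_k}$ converges, and call the limit $x_\alpha$. Joint lower semicontinuity of $E$ gives (4.5).

The steps are disjoint intervals of positive length. The recursion therefore reaches $\tau$ at a countable ordinal, and the steps partition $[0,\tau)$.

For $s\in[t_\beta,t_{\beta+1})$ put $\pi_n(s)=t_\beta$ and $u_n(s)=x_\beta$. At $s=\tau$ use the final node. Finally put $e_n(s)=E_{\pi_n(s)}(u_n(s))$.

### Step 2. Compactness

We have $0\le s-\pi_n(s)\le1/n$. Also $\ell_n\to\ell$ in $L^1(0,\tau)$, because averaging over the steps is an $L^1$-contraction that converges to the identity on continuous functions.

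By (4.4) and (4.6), $\int_0^\tau\theta(\|v_n\|)\le R$. So $(v_n)$ is bounded and uniformly integrable. By (F4), along a subsequence, $v_n\rightharpoonup v$ in $L^1(0,\tau;V)$. Define

$$u(s)=u_0+\int_0^sv.$$

The curves $u_0+\int_0^sv_n$ are equicontinuous and converge weakly to $u(s)$ for each $s$. By (4.6) and uniform integrability, their uniform distance from $u_n$ tends to zero. Since $u_n$ takes values in the compact set $S_{\kappa R}$, the pointwise convergence is strong. Equicontinuity then gives

$$u_n\to u\quad\text{uniformly on }[0,\tau].$$

By (4.4) and (4.5), the functions $s\mapsto e_n(s)-\int_0^{\pi_n(s)}\ell$ are nonincreasing. They are also uniformly bounded. By Helly's theorem, along a further subsequence, $e_n\to e$ everywhere on $[0,\tau]$. Moreover,

$$s\mapsto e(s)-\int_0^s\ell\ \text{ is nonincreasing},\qquad e(0)=E_0(u_0),\qquad E_s(u(s))\le e(s)\le R. \tag{4.7}$$

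### Step 3. Identification of the energy

We claim that

$$\partial E_t(u(t))\ne\emptyset\quad\text{and}\quad e(t)=E_t(u(t))\qquad\text{for a.e. }t. \tag{4.8}$$

Almost every $t$ has the following three properties:

* $t$ lies in some $I_m$;
* $t$ lies in only finitely many $O_n$, by the Borel–Cantelli lemma;
* $\liminf_n(\ell_n-d_n)(t)<\infty$, by (4.6) and Fatou's lemma.

Fix such a $t$. Since $\ell_n\ge0$, the numbers $d_n(t)$ are bounded below along a subsequence. For large $n$ in this subsequence, the step containing $t$ is therefore of type III. By (4.3), $\pi_n(t)\in I_m$.

Let $(\pi_n(t),u_n(t),v_n(t),\xi_n)$ be the state used in that step. By (A4),

$$\gamma(\|\xi_n\|)\le\max_{I_m}a+C_0R+1-d_n(t).$$

So $(\xi_n)$ has a weakly convergent subsequence, and Lemma 4(a) proves (4.8).

### Step 4. An upper bound for $e'$

By (4.7) and (4.8), Lemma 7 applies to $u$ and $e$. Fix $t\in(0,\tau)$ at which $u$ and $e$ are differentiable and at which (4.8) and the conclusion of Lemma 7 hold. Assume also that, for some $m$,

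$$t\in I_m,\qquad\int_{(t,t+h)\setminus I_m}(1+\ell)=o(h)\quad\text{as }h\downarrow0. \tag{4.9}$$

By Lebesgue's differentiation theorem, almost every $t$ qualifies.

Put $K=\partial E_t(u(t))$, $G=G_{t,u(t)}$, and

$$\Lambda(w)=P_t(u(t))+\sup_{\xi\in K}G(w,\xi).$$

The function $\Lambda$ is concave, since $K$ is convex and $G$ is jointly concave. By (3.2), $\Lambda<\infty$. The same bound, together with weak closedness of $K$ and weak upper semicontinuity of $G$, shows that the supremum is attained whenever it is finite and that $\Lambda$ is upper semicontinuous. By Lemma 6 and (3.1), $\Lambda\not\equiv-\infty$. Hence $\Lambda$ is the infimum of its continuous affine majorants.

We prove that

$$e'(t)\le\Lambda(u'(t)). \tag{4.10}$$

Let $\zeta\in V^*$ and $c\in\mathbb R$ satisfy $\Lambda\le\langle\zeta,\cdot\rangle+c$, and let $\varepsilon>0$.

**Claim.** *There is $\delta>0$ such that*

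$$\langle\xi,w\rangle+P_s(y)\le\langle\zeta,w\rangle+c+\varepsilon \tag{4.11}$$

*for every state $(s,y,w,\xi)$ with $s\in I_m$, $E_s(y)\le R$ and $|s-t|+\|y-u(t)\|<\delta$.*

Suppose not. Then there are states $(s_k,y_k,w_k,\xi_k)$ violating (4.11), with $s_k\to t$ in $I_m$, $y_k\to u(t)$ and $E_{s_k}(y_k)\le R$. By (A4),

$$\theta(\|w_k\|)+\gamma(\|\xi_k\|)\le\max_{I_m}a+C_0R+|c|+\|\zeta\|\|w_k\|.$$

Since $\theta$ is superlinear, $(w_k)$ is bounded, and then so is $(\xi_k)$. Pass to weak limits $w$ and $\xi$. Lemma 4 gives $\xi\in K$ and

$$\langle\zeta,w\rangle+c+\varepsilon\le G(w,\xi)+P_t(u(t))\le\Lambda(w).$$

This contradiction proves the claim.

Now fix a small $h>0$ and put $J_n=[\pi_n(t),\pi_n(t+h))$. For large $n$, uniform convergence gives

$$|\pi_n(s)-t|+\|u_n(s)-u(t)\|<\delta\qquad\text{for all }s\in J_n.$$

Take $n$ so large that also $1/n\le\varepsilon$ and $-n\le c$.

If $s\in(J_n\cap I_m)\setminus O_n$, the step containing $s$ is of type II or III. In both cases

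$$d_n(s)-\langle\zeta,v_n(s)\rangle\le c+2\varepsilon.$$

For type II this is immediate. For type III it follows from (4.3) and (4.11).

For all other $s$, (4.4) gives

$$d_n(s)-\langle\zeta,v_n(s)\rangle\le\ell_n(s)+\sup_{\rho\ge0}\big(\|\zeta\|\rho-\theta(\rho)\big),$$

and the supremum is finite. Combining these bounds with (4.5), we obtain

$$e_n(t+h)-e_n(t)-\int_{J_n}\langle\zeta,v_n\rangle\le(c+2\varepsilon)|J_n|+\int_{(J_n\setminus I_m)\cup(J_n\cap O_n)}(\ell_n+C),$$

where $C$ is independent of $n$ and $h$.

Let $n\to\infty$. Since $\ell_n\to\ell$ in $L^1$ and $|O_n|\to0$,

$$e(t+h)-e(t)-\langle\zeta,u(t+h)-u(t)\rangle\le(c+2\varepsilon)h+\int_{(t,t+h)\setminus I_m}(\ell+C).$$

Divide by $h$ and use (4.9). Letting $h\downarrow0$ and then $\varepsilon\downarrow0$ gives $e'(t)\le\langle\zeta,u'(t)\rangle+c$. The infimum over all affine majorants yields (4.10).

### Step 5. The inclusion and the energy inequality

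Let $t$ be as in Step 4. By (4.10), $\Lambda(u'(t))$ is finite, so the supremum defining it is attained at some $\xi\in K$. Lemma 7 and (4.10) give

$$\langle\xi,u'(t)\rangle+P_t(u(t))=e'(t)\le G(u'(t),\xi)+P_t(u(t)).$$

By (3.1), $-\xi\in A_{t,u(t)}(u'(t))$.

Thus, for a.e. $t$, there is $\xi$ such that $(t,u(t),u'(t),\xi)$ is a state. By (A2) and (F3), we can choose $\xi(t)$ measurably. By Lemma 7, this selection satisfies $e'=\langle\xi,u'\rangle+P_t(u)$ a.e.

The monotonicity in (4.7) implies that $e'\in L^1(0,\tau)$ and $e(t)\le e(s)+\int_s^te'$ for all $s\le t$. In particular $\langle\xi,u'\rangle$ is integrable. We have $E_t(u(t))\le e(t)$ everywhere, with equality at $0$ and almost everywhere. This proves (2.1).

### Step 6. Continuation and equality

The construction works from any initial time $s<T$ and any initial point in $D$. Energy solutions can be concatenated, because (2.1) holds from the initial time of each piece and up to its final time.

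Put $s_0=0$, and suppose the solution is constructed up to $s_k<T$. Let $R_k$ be the least integer with $R_k\ge E_{s_k}(u(s_k))+1$. Let $s_{k+1}\le T$ be maximal with $\int_{s_k}^{s_{k+1}}\ell^{R_k}\le1$. By Steps 1–5, the solution extends to $s_{k+1}$.

If $T$ is never reached, all these integrals equal $1$. Each $\ell^R$ is integrable, so each integer occurs only finitely often among the $R_k$. Hence $E_{s_k}(u(s_k))\to\infty$. This proves (a), with $T^*=\lim s_k$.

Under (A5), inequality (2.1) with $s=0$ and Gronwall's lemma give

$$E_t(u(t))\le E_0(u_0)\exp\int_0^T(b+C_0).$$

This excludes blow-up and proves (b).

For (c), equality in (2.1) clearly implies absolute continuity. The converse is Lemma 7 with $e(t)=E_t(u(t))$. ∎

## 5. Consequences

**Proof of Corollary 2.** Condition (A1) is assumed, (A3) is trivial, and (A2) holds because the graph of $A$ is closed. By (3.1) and (3.2), every $\eta\in A(v)$ satisfies $\langle\eta,v\rangle\ge r\|\eta\|-C(1+\|v\|)$. Hence

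$$\langle\eta,v\rangle\ge\tfrac r2\|\eta\|+\tfrac12\big[\langle\eta,v\rangle-C(1+\|v\|)\big].$$

The bracket is bounded below for bounded $v$, and it is superlinear in $\|v\|$ by coercivity. This gives (A4) with a constant $a_R$ independent of $R$. Since $E\ge1$, it also gives (A5). ∎

**Proof of Corollary 3.** Put $A_{t,u}=\partial\Psi_u-B(t,u)$. This operator is maximal monotone. It is defined near $0$, where $\Psi_u$ is continuous. It is coercive because $\langle\eta,v\rangle\ge\Psi_u(v)$ for $\eta\in\partial\Psi_u(v)$. So (A1) holds.

Mosco convergence of convex functions implies graph convergence of their subdifferentials [At, Theorem 3.66]. Together with (ii), this gives (A3). By maximal monotonicity it also shows that $\{(u,v,\eta):u\in S_M,\ \eta\in\partial\Psi_u(v)\}$ is closed, which gives (A2).

For a state, Fenchel's identity reads

$$-\langle\xi,v\rangle=\Psi_u(v)+\Psi_u^*(B-\xi)-\langle B,v\rangle. \tag{5.1}$$

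By (iii), $\langle B,v\rangle\le c\Psi_u(v)+b(t)E_t(u)$. Therefore

$$\langle\xi,v\rangle+(1-c)\Psi_u(v)+\Psi_u^*(B-\xi)\le b(t)E_t(u), \tag{5.2}$$

which implies (A5).

Let $E_t(u)\le R$. By (i), $\Psi_u^*(\eta)\ge r\|\eta\|-C$, with $r,C>0$ depending only on $R$. Then (iii) gives $r\|B\|\le b(t)R+C$. Inserting both bounds in (5.2) yields

$$\langle\xi,v\rangle+(1-c)\Psi_u(v)+r\|\xi\|\le2b(t)R+2C.$$

This is (A4), with $\gamma_R(\rho)=r\rho$ and

$$\theta_R(\rho)=\min\big\{\rho^2,\ (1-c)\inf\{\Psi_u(v):u\in S_{\kappa R},\ \|v\|\ge\rho\}\big\}.$$

Theorem 1(b) provides a solution. Since $\langle\xi,u'\rangle$ is integrable, (A4), (5.2) and (5.1) give the integrability assertions and (2.2). ∎

### Perturbations controlled by the slope

Condition (A4) also covers perturbations that are unbounded on energy sublevels. Let $A_{t,u}=A^0_{t,u}-B(t,u)$ and $1<q<\infty$. Suppose that on each sublevel, for all $\eta\in A^0_{t,u}(v)$ and $\xi\in\partial E_t(u)$,

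$$\langle\eta,v\rangle\ge c\|v\|^q-g^{q'},\qquad\|\eta\|\le C\|v\|^{q-1}+g,\qquad\|B\|\le k\|\xi\|+g.$$

Here $c,C>0$, $0\le g\in L^{q'}(0,T)$ and $0\le k<c/(c+C)$.

Every state then satisfies $(1-k)\|\xi\|\le C\|v\|^{q-1}+2g$, and hence

$$-\langle\xi,v\rangle\ge\Big(c-\frac{kC}{1-k}\Big)\|v\|^q-\frac{1+k}{1-k}\,g\|v\|-g^{q'}.$$

The first coefficient is positive. Young's inequality gives (A4) with $\theta_R(\rho)=\varepsilon\rho^q$ and $\gamma_R(\rho)=\varepsilon\rho^{q'}$ for small $\varepsilon$.

### An application

The next problem combines a nonconvex constraint with a dissipation that has no potential and depends on $\nabla u$.

Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $1<p,q<\infty$ with $1/q>1/p-1/N$. Let $f(t,x,z,Z,w)\in\mathbb R^l$ be measurable in $(t,x)$, continuous in $(z,Z,w)$, and monotone in $w\in\mathbb R^l$. Assume that

$$f\cdot w\ge c|w|^q-H,\qquad|f|^{q'}\le C|w|^q+H,\qquad H=g(t,x)+C(|z|^p+|Z|^p),$$

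with $c>0$ and $0\le g\in L^1((0,T)\times\Omega)$.

**Corollary 8.** *For every $u_0\in W_0^{1,p}(\Omega;\mathbb R^l)$ with $\|u_0\|_{L^q}=1$, there are $u\in W^{1,q}(0,T;L^q)\cap L^\infty(0,T;W^{1,p}_0)$ and $\mu\in L^{q'}(0,T)$ such that*

$$f(t,x,u,\nabla u,\partial_tu)=\Delta_pu+\mu(t)|u|^{q-2}u,\qquad\|u(t)\|_{L^q}=1,\qquad u(0)=u_0.$$

*Proof.* Take $V=L^q(\Omega;\mathbb R^l)$. Let $F(u)=1+\frac1p\int|\nabla u|^p$ on $W_0^{1,p}$, and $F=\infty$ elsewhere. Let $E=F$ on the unit sphere $\Sigma$ of $V$, and $E=\infty$ elsewhere. Rellich's theorem gives (E1), and (E2) is trivial.

With $j(u)=|u|^{q-2}u$, we claim that

$$\partial E(u)=\partial F(u)+\mathbb R\,j(u).$$

The inclusion "$\supset$" holds because $\langle j(u),y-u\rangle=o(\|y-u\|)$ for $y\in\Sigma$. Conversely, let $\xi\in\partial E(u)$ and $\varphi\in W_0^{1,p}$. Differentiate $E$ along the curve $s\mapsto(u+s\varphi)/\|u+s\varphi\|_{L^q}$ at $s=0$. This gives

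$$\xi=-\Delta_pu-\mu j(u),\qquad\mu=\int|\nabla u|^p-\langle\xi,u\rangle, \tag{5.3}$$

and proves the claim.

For a sequence as in (E3), the multipliers $\mu_k$ are bounded by (5.3). So the subgradients $\xi_k+\mu_kj(u_k)\in\partial F(u_k)$ are bounded. Convexity and lower semicontinuity of $F$ give $F(u_k)\to F(u)$, and also $\xi+\mu j(u)\in\partial F(u)$ for some $\mu$. This proves (E3). By uniform convexity, convergence with bounded slope then implies strong convergence in $W_0^{1,p}$.

Put $A_{t,u}(v)=f(t,\cdot,u,\nabla u,v)$. This map is measurable in $t$. For a.e. $t$, it is continuous from $W_0^{1,p}\times L^q$ to $L^{q'}$, and it is monotone and coercive in $v$. Borel subsets of $W_0^{1,p}$ are Borel in $V$. Thus (A1)–(A3) hold.

Finally, $\int_\Omega H\le\|g(t)\|_{L^1}+C'E(u)$. The growth assumptions therefore give (A5), and they give (A4) with $\theta_R=\varepsilon\rho^q$ and $\gamma_R=\varepsilon\rho^{q'}$. Apply Theorem 1(b). The stated integrability follows from (A4) and (5.3). ∎

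## 6. Sharpness

**Example 9 (the energy inequality can be strict).** Let $V=\mathbb R$, $\Psi(v)=v^2/2$, $B=0$, $T=1$ and $u_0=1$. For $|u|\le2$ put

$$E(u)=4+2\operatorname{sgn}(u)|u|^{1/2}+\mathbf 1_{\{u>0\}}.$$

Extend $E$ to a coercive function $E\ge1$ that is $C^1$ away from $0$.

Then $E$ is lower semicontinuous, $\partial E(0)=\emptyset$, and $E'(u)=|u|^{-1/2}$ for $0<|u|\le2$. Sequences with bounded subgradients stay away from $0$, so (E3) holds. Thus Corollary 3 applies.

Any absolutely continuous solution satisfies $\frac{d}{dt}\big(\operatorname{sgn}(u)|u|^{3/2}\big)=-\frac32$ a.e. while $|u|<2$. Hence

$$\operatorname{sgn}(u(t))|u(t)|^{3/2}=1-\tfrac32t\qquad\text{on }[0,1].$$

Its energy jumps down by $1$ at $t=2/3$. So a solution exists, but no solution satisfies the energy–dissipation balance. This system satisfies every hypothesis of [BEM] except the chain rule, and no theorem whose conclusion includes the balance can cover it.

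**Example 10 (set-valued perturbations).** *There is a system in $\mathbb R^2$, with $E(u)=1+|u|^2/2$ and a smooth uniformly convex $\Psi$ of quadratic growth, for which*

$$\nabla\Psi(u')+\nabla E(u)\in B(t,u),\qquad u(0)=0,$$

*has no absolutely continuous solution on any interval $[0,\tau]$. The map $B$ has a closed graph and nonempty compact convex values, whose elements have norm at most $1+|u|$.*

Define $\Psi$ by

$$\Psi^*(s,r)=\tfrac12(s^2+r^2)+\tfrac16(1-\cos s)\sin r.$$

The eigenvalues of its Hessian lie in $[\frac12,\frac32]$, and $\Psi^*$ and $\nabla\Psi^*$ vanish at $0$. So $\Psi$ has the stated properties, and $\Psi\ge\Psi(0)=0$.

By Jarník [Ja], there is a continuous $W:[0,1]\to\mathbb R$ that has a finite approximate derivative at almost no point. Such a function agrees with a locally Lipschitz function only on a null set.

Write $u=(x,y)$ and $z=\frac16(1-\cos1)\,t-y$. Let $\operatorname{Sign}=\partial|\cdot|$, and set

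$$B(t,u)=u+\big\{(s,0):s\in-\operatorname{Sign}\big(x-zW(t)\big)\big\}.$$

A solution would satisfy $u'=\nabla\Psi^*(s,0)$. That is,

$$x'=s\in-\operatorname{Sign}(x-zW),\qquad z'=\tfrac16(\cos s-\cos1)\ge0,\qquad x(0)=z(0)=0.$$

On the open set $\{z>0\}$, the function $x/z$ is locally Lipschitz. Hence $x\ne zW$ a.e. on this set, and so $|s|=1$ and $z'=0$ a.e. on it. This forces $z\equiv0$.

Then $x'\in-\operatorname{Sign}x$, so $x\equiv0$ and $s=0$ a.e. But now $z'=\frac16(1-\cos1)>0$, a contradiction. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[Ak] G. Akagi, Doubly nonlinear evolution equations with non-monotone perturbations in reflexive Banach spaces, *J. Evol. Equ.* 11 (2011), 1–41.

[At] H. Attouch, *Variational Convergence for Functions and Operators*, Pitman, 1984.

[Ba] V. Barbu, *Nonlinear Differential Equations of Monotone Types in Banach Spaces*, Springer, 2010.

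[BEM] A. Bacho, E. Emmrich, A. Mielke, An existence result and evolutionary Γ-convergence for perturbed gradient systems, *J. Evol. Equ.* 19 (2019). Numbering follows arXiv:1801.05364.

[CaV] C. Castaing, M. Valadier, *Convex Analysis and Measurable Multifunctions*, Lecture Notes in Math. 580, Springer, 1977.

[Ce] L. Cesari, *Optimization—Theory and Applications*, Springer, 1983.

[Co] P. Colli, On some doubly nonlinear evolution equations in Banach spaces, *Japan J. Indust. Appl. Math.* 9 (1992), 181–203.

[CoV] P. Colli, A. Visintin, On a class of doubly nonlinear evolution equations, *Comm. Partial Differential Equations* 15 (1990), 737–756.

[DGZ] R. Deville, G. Godefroy, V. Zizler, *Smoothness and Renormings in Banach Spaces*, Longman, 1993.

[DU] J. Diestel, J. J. Uhl, *Vector Measures*, AMS, 1977.

[Fi] S. Fitzpatrick, Representing monotone operators by convex functions, *Proc. Centre Math. Anal. Austral. Nat. Univ.* 20 (1988), 59–65.

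[FPR] H. Frankowska, S. Plaskacz, T. Rzeżuchowski, Measurable viability theorems and the Hamilton–Jacobi–Bellman equation, *J. Differential Equations* 116 (1995), 265–305.

[Ja] V. Jarník, Sur les nombres dérivés approximatifs, *Fund. Math.* 22 (1934), 4–16.

[MR] A. Mielke, R. Rossi, On De Giorgi's lemma for variational interpolants in metric and Banach spaces, arXiv:2409.00976 (2024, revised 2026).

[MRS] A. Mielke, R. Rossi, G. Savaré, Nonsmooth analysis of doubly nonlinear evolution equations, *Calc. Var. Partial Differential Equations* 46 (2013), 253–310.

[Ot] M. Ôtani, Nonmonotone perturbations for nonlinear parabolic equations associated with subdifferential operators, Cauchy problems, *J. Differential Equations* 46 (1982), 268–299.

[PRS] A. Pinzi, F. Riva, G. Savaré, A direct method for doubly nonlinear equations via convexification in spaces of measures and duality, arXiv:2602.09808 (2026).

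[RRS] T. Roche, R. Rossi, U. Stefanelli, Stability results for doubly nonlinear differential inclusions by variational convergence, *SIAM J. Control Optim.* 52 (2014); arXiv:1302.3948.

[RS] R. Rossi, G. Savaré, Gradient flows of non convex functionals in Hilbert spaces and applications, *ESAIM Control Optim. Calc. Var.* 12 (2006), 564–614.

[Ru] T. Ruf, Orlicz-type function spaces and generalized gradient flows with degenerate dissipation potentials in non-reflexive Banach spaces: theory and application, arXiv:2401.17440 (2024).
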